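\documentclass[a4paper]{llncs}
\usepackage{fullpage,amsmath,amssymb,enumerate,tikz}
\newtheorem{myclaim}{Claim}
\newcommand{\UPE}{\textsc{UPE}}
\newcommand{\FUE}{\textsc{UPE-FUE}}
\newcommand{\SC}{\textsc{Segment Coloring}}
\title{Extending Upward Planar Drawings of Paths and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Upward Planarity Extension} problem asks whether an upward planar drawing $\Gamma_H$ of a subgraph $H$ of a directed graph $G$ can be completed to an upward planar drawing of $G$. Da Lozzo, Di Battista, and Frati proved that it is NP-complete, even if the upward embedding of $G$ is prescribed, and singled out two open questions. We answer both. The following results hold with and without a prescribed upward embedding.
\begin{itemize}
\item The problem is NP-complete when $G$ is a single path or a single cycle, even if $H$ has all the vertices of $G$ and no edges, and no three vertices have the same $y$-coordinate.
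\item The problem is NP-complete when $G$ is a tree of maximum degree three, even if $H$ has no edges and no two of its vertices have the same $y$-coordinate.
\item Together with known algorithms, this determines the complexity for every combination of the three restrictions on $\Gamma_H$ considered by Da Lozzo et al.\ and every degree bound $\Delta\ge2$.
\end{itemize}
It follows that \textsc{Ordered Level Planarity} is NP-complete for a single path, and that \textsc{Multilevel Planarity} is NP-hard for embedded trees. The latter answers a question of Barth, Br\"uckner, Jungeblut, and Radermacher.
\end{abstract}

\section{Introduction}

In a drawing extension problem, part of a graph has already been drawn and the rest has to be added without touching that part. For planar drawings this can be decided in linear time~\cite{pep}. For level planar drawings, in which the $y$-coordinate of every vertex is given, it is NP-complete~\cite{br,kr}, although level planarity itself can be tested in linear time~\cite{jlm}.

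A drawing of a directed graph is \emph{upward planar} if it has no crossings and every edge is a curve along which $y$ strictly increases. Deciding whether such a drawing exists is NP-complete~\cite{gt}. Da Lozzo, Di Battista, and Frati~\cite{ddf} introduced the corresponding extension problem, \textsc{Upward Planarity Extension} (\UPE). An instance $\langle G,H,\Gamma_H\rangle$ consists of a directed graph $G$, a subgraph $H$, and an upward planar drawing $\Gamma_H$ of $H$. It is positive if some upward planar drawing of $G$ restricts to $\Gamma_H$. In the variant \FUE, the drawing must also have a given \emph{upward embedding}, which fixes the left-to-right order of the incoming and of the outgoing edges at each vertex. Their study revolves around three restrictions:
\begin{description}
\item[(V)] $H$ contains all the vertices of $G$;
\item[(E)] $H$ contains no edges;
\item[(Y)] no two vertices of $H$ have the same $y$-coordinate in $\Gamma_H$.
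\end{description}
They proved that both problems are NP-complete under (V) and (E), and also under (V) and (Y). Under (E) and (Y), they gave polynomial-time algorithms for paths and cycles. (Throughout, paths, cycles, and trees may have their edges oriented arbitrarily.) They ended with two questions. Is \FUE{} solvable in polynomial time under (E) and (Y) for all graphs? Are \UPE{} and \FUE{} solvable in polynomial time for paths and cycles, with no restriction on $\Gamma_H$?

\smallskip\noindent{\bf Related problems.}
Under (V) and (E), \UPE{} is equivalent to \textsc{Ordered Level Planarity} (\textsc{OLP}), in which each vertex has a prescribed level and each level a prescribed order. Klemz and Rote~\cite{kr} proved that \textsc{OLP} is NP-complete for disjoint unions of paths with at most two vertices per level; their instances have many components. Hardness for connected graphs was shown by Br\"uckner and Rutter~\cite{br} for \textsc{Partial Level Planarity}, on which the \FUE{} reduction of~\cite{ddf} builds, and by Bla\v{z}ej et al.~\cite{bkk} for \textsc{OLP}, which they proved XNLP-complete with respect to the number of levels. These results do not cover a single path or cycle. On the positive side, Chekan, Ganian, and Korchemna~\cite{cgk} recently showed that, for connected $G$ and $H$, \UPE{} is fixed-parameter tractable in the number of vertex and edge deletions that turn $G$ into $H$.

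In \textsc{Multilevel Planarity}, introduced by Barth et al.~\cite{bbjr}, each vertex has a set of admissible integer $y$-coordinates. They proved NP-completeness for trees without a prescribed embedding, and for general embedded graphs; in the second reduction, as in our Section~\ref{se:trees}, the choice of the $y$-coordinates encodes a truth assignment. They asked whether the problem is tractable for embedded trees.

\smallskip\noindent{\bf Our contributions.}
Unless $\mathrm P=\mathrm{NP}$, all three questions have a negative answer.

First, the hardness theorems of~\cite{ddf} hold already for a single path and for a single cycle (Theorem~\ref{th:paths}). Under (V) and (E), two vertices per level suffice, and this number cannot be lowered.

Second, under (E) and (Y), both problems are NP-complete for trees of maximum degree three (Theorem~\ref{th:trees}). The algorithms of~\cite{ddf} show that this degree bound cannot be lowered. The problem \FUE{} is hard even for \emph{subdivided stars}, that is, trees with only one vertex of degree larger than two.

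Third, we obtain the classification in Table~\ref{ta:summary} (Theorem~\ref{th:classification}).

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Restrictions & Maximum degree $2$ & Maximum degree $\Delta\ge3$\\
\hline
(V), (E), (Y) & polynomial & polynomial\\
(E), (Y) & polynomial~\cite{ddf} & NP-complete (Theorem~\ref{th:trees})\\
any other subset & NP-complete (Theorem~\ref{th:paths}) & NP-complete\\
\hline
\end{tabular}
\medskip
\caption{The complexity of \UPE{} and of \FUE.}\label{ta:summary}
\end{table}

Both reductions use one construction, a family of nested zigzag paths (Section~\ref{se:zigzags}). Two consecutive zigzags make a sequence of independent binary choices. These choices form a grid, and we impose clauses along its rows and columns. For paths we do so with pairs of vertices on a common level (Section~\ref{se:paths}). For trees we use only $y$-coordinates (Section~\ref{se:trees}).

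\section{Preliminaries}

The \emph{height} of a vertex $v$ in a drawing is its $y$-coordinate $y(v)$. An upward embedding consists only of the left-to-right orders at the vertices; it does not constrain the relative position of different components. We use the following results of~\cite{ddf}, numbered as in the arXiv version.
\begin{itemize}
\item \UPE{} and \FUE{} are in NP (Lemma~3).
\item \UPE{} under (V) and (E) and \textsc{OLP} reduce to each other in polynomial time, preserving the graph and the maximum number of vertices on a level (Lemma~4).
\item \UPE{} under (V), (E), and (Y) is solvable in $O(n\log n)$ time (Theorem~3).
\item For an $n$-vertex path or cycle under (E) and (Y), \FUE{} is solvable in $O(n^4)$ time and \UPE{} in $O(n)$ time (Theorems~6--8).
\end{itemize}
The next standard observation allows us to ignore exact $x$-coordinates.

\begin{lemma}\label{le:deform}
Let $\langle G,H,\Gamma_H\rangle$ satisfy {\rm(E)} and let $\Gamma$ be an upward planar drawing of $G$. Suppose that each vertex of $H$ has the same height in $\Gamma$ and $\Gamma_H$, and that vertices of $H$ of equal height have the same left-to-right order in both. Then $\Gamma_H$ extends to a drawing of $G$ with the upward embedding of $\Gamma$.
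\end{lemma}
\begin{proof}
For each height $\eta$ of a vertex of $H$, take an increasing homeomorphism $f_\eta$ of $\mathbb R$ that sends the $x$-coordinates in $\Gamma$ of the vertices of $H$ at height $\eta$ to those in $\Gamma_H$. Define $f_\eta$ for all other $\eta$ by interpolating linearly between consecutive such heights, and by keeping it constant beyond the extreme ones. The homeomorphism $(x,y)\mapsto(f_y(x),y)$ preserves heights and the order on each horizontal line. Apply it to $\Gamma$.\qed
\end{proof}

\subsection{A Coloring Problem on the Grid}

We write $[a,b]$ for an interval of integers. An instance of \SC{} is a set of \emph{column segments} $\{c\}\times[r_1,r_2]$ and a set of \emph{row segments} $[c_1,c_2]\times\{r\}$, with coordinates given in unary. Segments may overlap and may consist of one point. A \emph{solution} colors the points with $0$ and $1$ so that every column segment contains a point of color $1$ and every row segment contains a point of color $0$.

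\begin{lemma}\label{le:grid}
\SC{} is NP-hard.
\end{lemma}
\begin{proof}
We reduce from \textsc{Planar Monotone 3-Sat}, which is NP-hard by de Berg and Khosravi~\cite{dbk}. Here each clause has only positive or only negative literals, and the formula comes with a crossing-free drawing. The variables are disjoint intervals on the horizontal axis. Each clause is a horizontal segment, above the axis if it is positive and below if it is negative, joined to its variables by vertical \emph{legs}.

Let $m$ be the number of legs. By stretching the two half-planes independently, we may assume the following. The legs have abscissae $1,\dots,m$; at each variable the upper legs come before the lower ones; and each clause runs from its first to its last leg, at an integer ordinate of absolute value in $[m+1,2m]$.

For leg $j$, \emph{mark} the points $u_j=(j,j-1)$ and $w_j=(j,j)$, and the point $z_j$ where the leg meets its clause. The column segments are $u_jw_j$ for every leg, $w_jz_j$ for every upper leg, and $z_ju_j$ for every lower leg. The row segments are the clauses, and $w_ju_{j+1}$ whenever legs $j$ and $j+1$ belong to the same variable. A point that lies on both a column and a row segment is marked. Force each unmarked point of a column segment to have color $0$, and each unmarked point of a row segment to have color $1$, by adding one-point segments. What remains are the following conditions on the marked points:
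\[
u_j\vee w_j,\qquad \neg(w_j\wedge u_{j+1})\ \text{ within a variable},\qquad
z_j\vee w_j\ \text{ (upper legs)},\qquad z_j\vee u_j\ \text{ (lower legs)},
\]
and every clause has a leg $j$ with $z_j=0$.

Given a satisfying assignment, set $(u_j,w_j)=(0,1)$ on the legs of true variables and $(u_j,w_j)=(1,0)$ on the others. Set $z_j=0$ exactly if the literal of leg $j$ is true. This is a solution.

Conversely, given a solution, make a variable true if $w_j=1$ for one of its upper legs. The first two conditions then give $u_{j'}=0$ for all its later legs $j'$, which include all its lower legs. Each clause has a leg with $z_j=0$. If this is an upper leg, then $w_j=1$ and its variable is true. If it is a lower leg, then $u_j=1$ and its variable is false. So the formula is satisfied.\qed
\end{proof}

\section{Nested Zigzags}\label{se:zigzags}

Fix even integers $N,k\ge2$. For $i\in[1,k]$, the \emph{zigzag} $Z_i$ is the path
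\[
q(0,i-1),\ p(0,i),\ q(1,i),\ p(1,i+1),\ \dots,\ p(N,N+i),\ q(N+1,N+i).
\]
The vertices $p(c,r)$ are \emph{peaks} and the vertices $q(c,r)$ are \emph{valleys}; we call $c$ their \emph{column} and $r$ their \emph{row}. Every edge is directed from its valley to its peak. Note that
\[
p(c,r)\text{ lies on }Z_{r-c}\qquad\text{and}\qquad q(c,r)\text{ lies on }Z_{r-c+1}.
\]
The two ends of a zigzag, and the edges incident to them, are \emph{terminal}. The other valleys are \emph{inner}. Let $a(c,r)$ be the edge between $q(c,r)$ and $p(c,r+1)$, and $d(c,r)$ the edge between $p(c,r)$ and $q(c+1,r)$. When a zigzag is traversed in the order above, the $a$-edges ascend and the $d$-edges descend.

A \emph{junction} is a pair $(c,r)$ with $c\in[0,N]$ and $r-c\in[1,k-1]$. It represents the meeting of the valley $q(c+1,r)$ of $Z_{r-c}$ with the peak $p(c,r+1)$ of $Z_{r-c+1}$. The peak can pass to the left or to the right of the valley, and we record this choice by a color; see Fig.~\ref{fi:junction}.

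\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={font=\scriptsize}]
\draw[thick] (0,0)--(1,1.5)--(3,-.8)--(5,1.5);
\draw[thick,gray] (0,-1.5)--(1,.8)--(3,-1.5)--(5,.5);
\node[above] at (1,1.5) {$p(c,r)$};
\node[above] at (5,1.5) {$p(c+1,r+1)$};
\node[below] at (0,-1.5) {$q(c,r)$};
\node[below] at (3,-1.5) {$q(c+1,r+1)$};
\draw[fill=white] (1,.8) circle (2.5pt);
\draw[fill=white] (3,-.8) circle (2.5pt);
\begin{scope}[xshift=9cm]
\draw[thick] (0,1.5)--(2,-.8)--(4,1.5)--(5,0);
\draw[thick,gray] (0,.5)--(2,-1.5)--(4,.8)--(5,-1.5);
\node[above] at (0,1.5) {$p(c,r)$};
\node[above] at (4,1.5) {$p(c+1,r+1)$};
\node[below] at (2,-1.5) {$q(c,r)$};
\node[below] at (5,-1.5) {$q(c+1,r+1)$};
\draw[fill=white] (4,.8) circle (2.5pt);
\draw[fill=white] (2,-.8) circle (2.5pt);
\end{scope}
\end{tikzpicture}
\caption{The junction $(c,r)$ with color $0$ (left) and color $1$ (right). The zigzag $Z_{r-c}$ is black and $Z_{r-c+1}$ is gray. The white disks are $p(c,r+1)$ and $q(c+1,r)$.}\label{fi:junction}
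\end{figure}

A coloring $\lambda$ of the junctions with $0$ and $1$ is \emph{admissible} if all junctions with $c\in\{0,N\}$ have color $0$. It assigns a \emph{parent} to every peak not on $Z_1$ and to every inner valley not on $Z_k$:
\[
\begin{array}{c|c|c}
\lambda(c,r)\ &\ \text{parent of }p(c,r+1)\ &\ \text{parent of }q(c+1,r),\text{ for }c<N\\\hline
0&p(c,r)&q(c+1,r+1)\\
1&p(c+1,r+1)&q(c,r)
\end{array}
\]
The parent of a peak is a peak of the previous zigzag. The parent of an inner valley is an inner valley of the next zigzag.

As is customary for foldings of a paper strip (see, e.g.,~\cite{fold}), we describe a drawing by a left-to-right order of the edges. Given such an order, the \emph{span} of a peak or inner valley is the interval between its two edges.

\begin{lemma}\label{le:order}
For every admissible coloring there is a total order $\prec$ of the edges of $Z_1,\dots,Z_k$ with the following properties.
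\begin{enumerate}[\rm(a)]
\item The edges of each zigzag appear in their order along that zigzag.
\item The order starts with the first edges of $Z_1,\dots,Z_k$ and ends with the last edges of $Z_k,\dots,Z_1$, in these orders.
\item The span of a vertex is contained in the span of its parent.
\item Consider segments that consist of junctions with $0<c<N$. If $\{c\}\times[r_1,r_2]$ contains a point of color $1$, then $d(c,r_1)\prec d(c,r_2+1)$. If $[c_1,c_2]\times\{r\}$ contains a point of color $0$, then $a(c_1,r)\prec a(c_2+1,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the edges of $Z_1$ in path order. For $i=1,\dots,k-1$, insert the two edges of each peak of $Z_{i+1}$ between the two edges of its parent. Edges inserted into the same span are kept in path order. The parent of a peak in column $c$ is in column $c$ or $c+1$, so (a) holds. The first and the last peak of $Z_{i+1}$ are children of the first and the last peak of $Z_i$, which gives (b). For peaks, (c) holds by construction.

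Consider an inner valley $q(c+1,r)$ of $Z_i$, with $i<k$. Its span lies between the spans of the peaks of $Z_i$ in columns $c$ and $c+1$. Hence the peaks of $Z_{i+1}$ in columns smaller than $c$ are to its left, and those in columns larger than $c$ are to its right. The peak in column $c$ is to its left if $\lambda(c,r)=0$ and to its right otherwise. So the span of $q(c+1,r)$ lies in that of $q(c+1,r+1)$ in the first case and in that of $q(c,r)$ in the second. This proves (c).

For (d), follow parents from $p(c,r_2+1)$ until reaching the zigzag of $p(c,r_1)$. The column never decreases, and it remains $c$ throughout only if all of $(c,r_2),\dots,(c,r_1)$ have color $0$. Otherwise the ancestor reached comes after $p(c,r_1)$ on its zigzag, and (a) and (c) give $d(c,r_1)\prec d(c,r_2+1)$. Likewise, follow parents from $q(c_2+1,r)$ to the zigzag of $q(c_1,r)$. The row never decreases, and it remains $r$ throughout only if all of $(c_2,r),\dots,(c_1,r)$ have color $1$. Otherwise the ancestor comes after $q(c_1,r)$, and $a(c_1,r)\prec a(c_2+1,r)$.\qed
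\end{proof}

\begin{lemma}\label{le:draw}
Fix an admissible coloring and the order $\prec$ of Lemma~\ref{le:order}. Give the peaks heights larger than $1$ and the inner valleys heights smaller than $-1$, so that every peak is lower than its parent and every inner valley is higher than its parent. Then the zigzags have an upward planar drawing with these heights in which the $j$-th edge in $\prec$ crosses the strip $|y|\le1$ along the line $x=j$. The terminal vertices are omitted, and the terminal edges continue downward as vertical rays.
\end{lemma}
\begin{proof}
By (a), distinct peaks of one zigzag have disjoint spans. By (c), two peaks therefore have disjoint spans unless one is an ancestor of the other. Hence an edge strictly inside the span of a peak $v$ ends at a descendant of $v$, which is lower than $v$. In the same way, an edge strictly inside the span of an inner valley $v$ starts at an inner valley higher than $v$; such an edge is not terminal, by (b).

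Draw the $j$-th edge on the line $x=j$, stopping at vertical distance $\delta$ from the heights of its end-vertices. Place each peak and inner valley halfway between the lines of its two edges, and join it to them by straight segments. If $\delta>0$ is small enough, the previous paragraph shows that there are no crossings.\qed
\end{proof}

After a translation, all points $(c,r)$ of an instance of \SC{} satisfy $c\ge1$ and $r-c\ge1$. We can then choose $N$ and $k$, even and of polynomial size, so that all these points are junctions with $0<c<N$. We say that the instance is then \emph{placed on the zigzags}.

\section{Paths and Cycles}\label{se:paths}

\begin{theorem}\label{th:paths}
\UPE{} and \FUE{} are NP-complete when $G$ is a path, and also when $G$ is a cycle. This holds even if $H$ contains all the vertices of $G$ and, in addition, either of the following is required:
\begin{enumerate}[\rm(i)]
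\item $H$ has no edges and no three vertices have the same height; or
\item no two vertices have the same height.
\end{enumerate}
\end{theorem}
\begin{proof}
Take an instance of \SC{} placed on the zigzags. We first prove (i).

\smallskip\noindent\emph{Construction.}
Identify the first vertices of $Z_i$ and $Z_{i+1}$ for every odd $i$. Identify their last vertices for every even $i<k$. The result is a path. To obtain a cycle, also identify the last vertices of $Z_1$ and $Z_k$, and call the resulting vertex $v^*$.

Place all these vertices on the line $x=0$ at distinct heights, with the peaks above $y=1$ and the valleys below $y=-1$. For every $i<k$, make all the peaks of $Z_i$ higher than all the peaks of $Z_{i+1}$, and all the inner valleys of $Z_i$ higher than all the inner valleys of $Z_{i+1}$. If $v^*$ exists, make it the lowest vertex.

In any upward planar drawing with these heights, all edges cross the strip $|y|\le1$, and their left-to-right order is the same at every height in the strip. We can therefore force an edge $e$ to be to the left of an edge $f$. Choose a height $\eta\in(-1,1)$ not used before, subdivide $e$ with a vertex at $(0,\eta)$, and subdivide $f$ with a vertex at $(1,\eta)$. We continue to refer to the subdivided edges by their names. In this way we force:
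\begin{enumerate}[(1)]
\item each edge of a zigzag to be to the left of the next edge of that zigzag;
\item $d(c,r_1)$ to be to the left of $d(c,r_2+1)$, for each column segment $\{c\}\times[r_1,r_2]$;
\item $a(c_1,r)$ to be to the left of $a(c_2+1,r)$, for each row segment $[c_1,c_2]\times\{r\}$.
\end{enumerate}
This defines $G$ and the drawing $\Gamma_H$ of $H=(V(G),\emptyset)$, in polynomial time. No three vertices have the same height. For \FUE, order the two edges at each peak, inner valley, and identified terminal vertex as in Lemma~\ref{le:order}(a) and (b). This embedding does not depend on any coloring.

\smallskip\noindent\emph{From a solution to a drawing.}
Extend a solution to an admissible coloring by giving color $0$ to all other junctions. The heights satisfy the hypothesis of Lemma~\ref{le:draw}, so we obtain a drawing of the zigzags. By Lemma~\ref{le:order}(b), two terminal edges with a common end other than $v^*$ lie on consecutive rays, and we join them at the prescribed height. Only other last edges lie between the last edges of $Z_k$ and $Z_1$, so these two can be joined at $v^*$, below everything else. Requirements (1)--(3) hold by Lemma~\ref{le:order}(a) and (d). Lemma~\ref{le:deform} now gives an extension of $\Gamma_H$ with the prescribed embedding.

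\smallskip\noindent\emph{From a drawing to a solution.}
Consider any extension of $\Gamma_H$, with any embedding. Write $e<f$ if $e$ crosses the line $y=0$ to the left of $f$. Let $(c,r)$ be a junction with $0<c<N$, and let $i=r-c$. On the line $y=0$, let $I$ be the interval between the edges $d(c,r)<a(c+1,r)$ of the valley $q(c+1,r)$. Let $J$ be the interval between the edges $a(c,r)<d(c,r+1)$ of the peak $p(c,r+1)$.

We claim that $I$ and $J$ are disjoint. The interval $J$ and the upper parts of its two edges bound a region whose highest point is $p(c,r+1)$. An edge through the interior of $J$ must end in this region. The two edges bounding $I$ end at peaks of $Z_i$, which are higher than $p(c,r+1)$. So neither end of $I$ lies in $J$. Symmetrically, an edge through the interior of $I$ must start higher than $q(c+1,r)$. The two edges bounding $J$ start at inner valleys of $Z_{i+1}$, which are lower. So neither end of $J$ lies in $I$, and the claim follows.

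Give $(c,r)$ color $0$ if $J$ is to the left of $I$, and color $1$ otherwise. Color $0$ implies $d(c,r+1)<d(c,r)$, and color $1$ implies $a(c+1,r)<a(c,r)$. By transitivity, a column segment entirely of color $0$ would violate (2), and a row segment entirely of color $1$ would violate (3). So the coloring is a solution.

\smallskip
For (ii), we force $e$ to be to the left of $f$ in a different way. Subdivide $e$ with vertices at $(0,\eta\pm2\delta)$ and $f$ with vertices at $(1,\eta\pm\delta)$. Add the two short edges between these pairs to $H$, drawn as vertical segments. Choose the ranges $\eta-2\delta\le y\le\eta+2\delta$ pairwise disjoint and inside the strip, so that all heights are distinct. Any extension again has $e$ to the left of $f$. Conversely, $e$ and $f$ are vertical in the strip in the drawing of Lemma~\ref{le:draw}. In the proof of Lemma~\ref{le:deform} we can thus use the same homeomorphism at the four heights, and it maps the two short edges onto the prescribed segments.\qed
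\end{proof}

By the equivalence of \UPE{} under (V) and (E) with \textsc{OLP}, we get the following.

\begin{corollary}
\textsc{Ordered Level Planarity} is NP-complete for a single path, and for a single cycle, even with at most two vertices per level.
\end{corollary}

\section{Trees}\label{se:trees}

Under (E) and (Y), Lemma~\ref{le:deform} shows that the partial drawing does nothing more than fix the heights of the vertices of $H$. We call these vertices \emph{pinned}. Left-to-right requirements are no longer available, so we express the segments through heights.

A junction of color $0$ puts $p(c,r+1)$ below $p(c,r)$. Hence a column segment can be expressed by an upper bound on its first peak and a larger lower bound on the peak that follows its last junction. A lower bound is obtained by pinning a subdivision vertex. An upper bound on an unpinned peak will come from pinned peaks in the next column. For this reason we pin all odd columns and rows, and encode the instance in the even ones.

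\begin{theorem}\label{th:trees}
\UPE{} and \FUE{} are NP-complete when $G$ is a tree of maximum degree three, even if $H$ has no edges and no two vertices of $H$ have the same height. Under the same conditions on $H$, \FUE{} is NP-complete when $G$ is a subdivided star.
\end{theorem}
\begin{proof}
Take an instance of \SC. We may assume that no segment contains another one of the same kind. Multiply all coordinates by two and place the result on the zigzags, translating only by even amounts. Call a point \emph{even} if both its coordinates are even. The ends of the segments are even. The task is now to color the even points so that each column segment contains an even point of color $1$, and each row segment an even point of color $0$.

\smallskip\noindent\emph{Construction.}
Let $M=N+k$. For $c,r\in[0,M]$, define
\[
U(c,r)=M\bigl(\lfloor c/2\rfloor+1\bigr)+\lceil r/2\rceil,
\]
and let $L=U(M,M)$. The function $U$ is non-decreasing in both arguments. We will also use the following facts.
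\begin{itemize}
\item If $c$ is even, then $U(c+1,r)=U(c,r)$. If $c$ is odd, then $U(c+1,r')>U(c,r)$ for all $r,r'$.
\item If $r$ is even, then $U(c,r+1)=U(c,r)+1$. If $r$ is odd, then $U(c,r+1)=U(c,r)$.
\end{itemize}

Let $s_i$ be the first vertex of $Z_i$. Add new vertices $b,b',s_0,t$, the monotone path $(b,s_k,\dots,s_1,s_0,t)$ directed from $b$ to $t$, which we call the \emph{spine}, and the edge $(b',s_0)$. The result is a tree of maximum degree three. Pin $b',b,s_0,t$ at heights $-L-3$, $-L-2$, $0$, $L+1$, respectively.

We pin the following vertices of the zigzags, and give each an integer \emph{nominal height}.
\begin{itemize}
\item Each peak $p(c,r)$ that has odd $c$ or lies on $Z_1$, with nominal height $U(c,r)$.
\item Each inner valley $q(c,r)$ that has odd $r$ or lies on $Z_k$, with nominal height $-U(r,c)$.
\item For each column segment $\{c\}\times[r_1,r_2]$, a \emph{column marker} subdividing $d(c,r_2+1)$, with nominal height $U(c,r_1)+1$.
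\item For each row segment $[c_1,c_2]\times\{r\}$, a \emph{row marker} subdividing $a(c_2+1,r)$, with nominal height $-U(r,c_1)-1$.
\item For each $i$, the vertex $s_i$, with nominal height $0$, and a \emph{start marker} subdividing the first edge of $Z_i$, with nominal height $1$.
\end{itemize}
No edge receives two markers. Give all the vertices of the subdivided zigzags, pinned or not, distinct \emph{offsets} in $(0,1)$. The offsets on $Z_i$ are smaller than those on $Z_{i+1}$. Within a zigzag, the row markers have the smallest offsets and the column markers the largest. The height of a pinned vertex $v$ of a zigzag is its nominal height minus its offset, so $\lceil y(v)\rceil$ is its nominal height. All pinned heights are distinct. Placing the pinned vertices on the line $x=0$ defines $H$ and $\Gamma_H$, in polynomial time.

For \FUE, the two edges at each peak and inner valley appear from left to right in path order, each zigzag leaves the spine on its right, and $(b',s_0)$ is to the left of the spine.

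For the subdivided star, delete $b'$ and contract $s_k,\dots,s_1$ into $s_0$, which keeps height $0$. The edges leaving $s_0$ are, from left to right, $(s_0,t)$ and the first edges of $Z_1,\dots,Z_k$. We treat the two trees together; in the star, $s_i$ means $s_0$.

\smallskip\noindent\emph{From a solution to a drawing.}
Extend a solution to all the junctions as follows. Even junctions on no segment get color $0$. Junctions with odd $r$ get color $0$. Junctions with odd $c$ and even $r$ get color $1$. This coloring $\lambda$ is admissible.

For a peak $p(c,r)$, let $\rho\le r$ be least such that $(c,\rho),\dots,(c,r-1)$ are all junctions of color $0$, and put $h^*(c,r)=U(c,\rho)$. For an inner valley $q(c,r)$, let $\gamma\le c$ be least such that $(\gamma,r),\dots,(c-1,r)$ are all junctions of color $1$, and put $g^*(c,r)=U(r,\gamma)$. These lists may be empty. Draw $p(c,r)$ at height $h^*(c,r)$ minus its offset, and $q(c,r)$ at height $-g^*(c,r)$ minus its offset.

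These heights agree with the pinned ones. Indeed, $\rho=r$ on $Z_1$, and $\gamma=c$ on $Z_k$ and in odd rows. In an odd column, either $\rho=r$, or $r$ is even and $\rho=r-1$; in both cases $U(c,\rho)=U(c,r)$.

Next we check that $h^*$ and $g^*$ never decrease from a vertex to its parent. Consider a junction $(c,r)$, ignoring the statements on valleys if $c=N$.
\begin{itemize}
\item Let $\lambda(c,r)=0$. Then $h^*(c,r+1)=h^*(c,r)$ and $g^*(c+1,r)=U(r,c+1)$. The value $g^*(c+1,r+1)$ equals $U(r+1,c+1)=U(r,c+1)$ if $r$ is even, and exceeds $U(r,c+1)$ if $r$ is odd.
\item Let $\lambda(c,r)=1$. Then $g^*(c+1,r)=g^*(c,r)$ and $h^*(c,r+1)=U(c,r+1)$. The value $h^*(c+1,r+1)$ equals $U(c+1,r+1)=U(c,r+1)$ if $c$ is even, and exceeds $U(c,r+1)$ if $c$ is odd.
\end{itemize}
The offsets increase with the index of the zigzag. Hence every peak is strictly lower than its parent and every inner valley is strictly higher than its parent, and Lemma~\ref{le:draw} applies.

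In the resulting drawing, cut the last ray of each zigzag at height $-2$. Draw the spine on the line $x=0$, and draw $(b',s_0)$ to its left. The first edges of $Z_1,\dots,Z_k$ lie on the lines $x=1,\dots,k$, and $y(s_1)\ge\dots\ge y(s_k)$. Cut the $i$-th of them slightly above height $y(s_i)$ and join it to $s_i$ by a straight segment. This creates no crossing and gives the prescribed embedding.

It remains to see that every marker can be put on its edge at its pinned height. This is clear for the start markers. A column segment $\{c\}\times[r_1,r_2]$ contains a point of color $1$, so $\rho\ge r_1+1$ for the peak $p(c,r_2+1)$. Thus $h^*(c,r_2+1)\ge U(c,r_1)+1$. By the choice of the offsets, this peak is strictly higher than the marker. Similarly, a row segment $[c_1,c_2]\times\{r\}$ contains a point of color $0$, so $g^*(c_2+1,r)\ge U(r,c_1)+1$, and $q(c_2+1,r)$ is strictly lower than its marker. In both cases the other end of the edge is on the opposite side of the line $y=0$. Lemma~\ref{le:deform} now yields an extension of $\Gamma_H$.

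\smallskip\noindent\emph{From a drawing to a solution.}
Consider an upward planar drawing of $G$ in which the pinned vertices have their heights. For the star, we assume the prescribed order at $s_0$. For the tree of degree three we assume nothing about the embedding. After a reflection, $(b',s_0)$ is to the left of the spine. A zigzag that left the spine on its left would then start between the spine and $(b',s_0)$. Its first edge could not rise to the start marker, which is higher than $s_0$. So all zigzags leave the spine on its right.

The \emph{rounded height} of a vertex $v$ is $\lceil y(v)\rceil$. A \emph{prefix} of $Z_i$ is a subpath that starts at $s_i$. The next claim is an instance of the familiar obstruction formed by a cap and a cup; see Fulek~\cite{fulek}.

\begin{myclaim}\label{cl:cap}
Let $A$ and $B$ be prefixes of $Z_i$ and $Z_{i+1}$, respectively, and let $\alpha,\beta\in[0,L]$. Suppose that all rounded heights on $A$ are at most $\alpha$, and all those on $B$ are at least $-\beta$. Then all rounded heights on $A$ are at least $-\beta$, or all those on $B$ are at most $\alpha$.
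\end{myclaim}
\begin{proof}
Suppose that the first alternative fails. Then $A$ reaches the line $\ell\colon y=-\beta-1$, which is below $s_k$ and above $b$. Follow the spine from $\ell$ up to $s_i$, follow $A$ to its first point on $\ell$, and return along $\ell$. This is a simple closed curve $C$ in the half-plane $y\le\alpha$.

The part of the spine above $s_i$ meets $C$ only at $s_i$ and ends above height $\alpha$, so it lies outside $C$. It leaves $C$ on the left, whereas $B$ leaves $C$ on the right. Hence $B$ starts inside $C$. As $B$ lies strictly above $\ell$ and the drawing is planar, $B$ stays inside $C$. So the second alternative holds.\qed
\end{proof}

For a peak $p(c,r)$, let $h(c,r)$ be the largest rounded height on the prefix ending at $p(c,r)$. For a valley $q(c,r)$, let $-g(c,r)$ be the smallest rounded height on the prefix ending at $q(c,r)$. Both $h$ and $g$ are non-negative, and $g=0$ in column $0$. Since the edges are upward, extending a prefix from a peak to the next valley does not change its largest rounded height. Extending it from a valley to the next peak does not change its smallest one.

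\begin{myclaim}\label{cl:bounds}
We have $h(c,r)\le U(c,r)$ for every peak with $c<N$, and $g(c,r)\le U(r,c)$ for every valley with $c\le N$.
\end{myclaim}
\begin{proof}
We use induction on $c+r$, which increases by one from each peak or valley to the next along a zigzag. The statement holds for the valleys in column $0$. For a pinned peak or inner valley, it follows from the bound for the previous peak or valley of the same zigzag, if any, and the monotonicity of $U$.

Let $p(c,r)$ be an unpinned peak with $c<N$. Then $c\le N-2$ is even, and the peak lies on $Z_{i+1}$ for some $i\ge1$. Put $\alpha=U(c,r)$ and $\beta=U(r-1,c)$. Let $B$ be the prefix ending at $p(c,r)$. By induction $g(c,r-1)\le\beta$, so the rounded heights on $B$ are at least $-\beta$. Also by induction, the peak $p(c,r-1)$ of $Z_i$ has $h(c,r-1)\le\alpha$. Choose a prefix $A$ of $Z_i$ as follows.
\begin{itemize}
\item If $r$ is even, end $A$ at the valley $q(c+1,r-1)$ that follows $p(c,r-1)$. This valley is pinned, with nominal height $-U(r-1,c+1)<-\beta$.
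\item If $r$ is odd, end $A$ at $q(c+2,r)$, which is pinned with nominal height $-U(r,c+2)<-\beta$. The only peak of $A$ after $p(c,r-1)$ is $p(c+1,r)$, which is pinned with nominal height $\alpha$.
\end{itemize}
In both cases the rounded heights on $A$ are at most $\alpha$, and one of them is less than $-\beta$. Claim~\ref{cl:cap} gives $h(c,r)\le\alpha$.

Now let $q(c,r)$ be an unpinned inner valley. Then $r$ is even, and the valley lies on $Z_i$ for some $i<k$. Put $\alpha=U(c-1,r)$ and $\beta=U(r,c)$. Let $A$ be the prefix ending at $q(c,r)$. By induction $h(c-1,r)\le\alpha$, and the valley $q(c-1,r)$ of $Z_{i+1}$ has $g(c-1,r)\le\beta$. Choose a prefix $B$ of $Z_{i+1}$ as follows.
\begin{itemize}
\item If $c$ is even, end $B$ at the peak $p(c-1,r+1)$ that follows $q(c-1,r)$. This peak is pinned, with nominal height $U(c-1,r+1)>\alpha$.
\item If $c$ is odd, end $B$ at $p(c,r+2)$, which is pinned with nominal height $U(c,r+2)>\alpha$. The only valley of $B$ after $q(c-1,r)$ is $q(c,r+1)$, which is pinned with nominal height $-\beta$.
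\end{itemize}
In both cases the rounded heights on $B$ are at least $-\beta$, and one of them exceeds $\alpha$. Claim~\ref{cl:cap} gives $g(c,r)\le\beta$.\qed
\end{proof}

Let $(c,r)$ be a junction with $0<c<N$. Apply Claim~\ref{cl:cap} to the prefixes ending at $q(c+1,r)$ and $p(c,r+1)$, with $\alpha=h(c,r)$ and $\beta=g(c,r)$. These values are at most $L$ by Claim~\ref{cl:bounds}. We obtain
\begin{equation}\label{eq:junction}
h(c,r+1)\le h(c,r)\qquad\text{or}\qquad g(c+1,r)\le g(c,r).
\end{equation}
If $c$ is even and $r$ is odd, then $q(c+1,r)$ is pinned, so $g(c+1,r)\ge U(r,c)+1>g(c,r)$. Hence the first inequality of~\eqref{eq:junction} holds. If $c$ is odd and $r$ is even, then $p(c,r+1)$ is pinned, so $h(c,r+1)\ge U(c,r)+1>h(c,r)$. Hence the second inequality holds.

Give an even junction color $0$ if the first inequality holds, and color $1$ otherwise. Suppose that all the even points of a column segment $\{c\}\times[r_1,r_2]$ have color $0$. Then the first inequality holds at every point of the segment, and
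\[
h(c,r_2+1)\le h(c,r_1)\le U(c,r_1).
\]
This is impossible, because $p(c,r_2+1)$ is higher than a column marker of nominal height $U(c,r_1)+1$. Suppose next that all the even points of a row segment $[c_1,c_2]\times\{r\}$ have color $1$. Then the second inequality holds at every point of the segment, and
\[
g(c_2+1,r)\le g(c_1,r)\le U(r,c_1).
\]
This is impossible, because $q(c_2+1,r)$ is lower than a row marker of nominal height $-U(r,c_1)-1$. So the coloring is a solution.\qed
\end{proof}

\begin{corollary}
\textsc{Multilevel Planarity} is NP-hard for subdivided stars with a prescribed combinatorial embedding, even if each vertex is either confined to a single level or allowed on all levels.
\end{corollary}
\begin{proof}
Use the star of Theorem~\ref{th:trees}, and let $n$ be its number of vertices. Confine the $j$-th lowest pinned vertex to level $jn$, and allow the unpinned vertices on all levels in $[0,n(n+1)]$. An increasing reparametrization of the $y$-axis turns a drawing with the pinned heights into one with admissible levels, and conversely. The last part of the proof of Theorem~\ref{th:trees} uses only the heights and the left-to-right order of the edges leaving $s_0$. Since $s_0$ has an incoming edge, that order is determined by the circular order around $s_0$.\qed
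\end{proof}

\section{Classification}

We need one more known result, due to Angelini et al.~\cite{strip}. Given a planar graph with a prescribed combinatorial embedding and an integer label on each vertex, one can decide in polynomial time whether it has a planar drawing with that embedding in which all edges are $y$-monotone and vertices with smaller labels are lower.

\begin{theorem}\label{th:classification}
Let $X$ be a subset of the restrictions {\rm(V)}, {\rm(E)}, {\rm(Y)}, and let $\Delta\ge2$. Consider the instances that satisfy the restrictions in $X$ and have maximum degree at most $\Delta$. Both \UPE{} and \FUE{} are solvable in polynomial time if $X$ contains all three restrictions, or if $X=\{\mathrm{(E)},\mathrm{(Y)}\}$ and $\Delta=2$. In all other cases both are NP-complete.
\end{theorem}
\begin{proof}
If $X$ does not contain (Y), apply Theorem~\ref{th:paths}(i). If it does not contain (E), apply Theorem~\ref{th:paths}(ii). If $X=\{\mathrm{(E)},\mathrm{(Y)}\}$ and $\Delta\ge3$, apply Theorem~\ref{th:trees}.

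In the remaining cases (E) and (Y) hold. Drawings of the components of $G$ can be put side by side and then deformed by Lemma~\ref{le:deform}, so we may assume that $G$ is connected. If $\Delta=2$, then $G$ is a path or a cycle and the algorithms of~\cite{ddf} apply. The case of \UPE{} under all three restrictions is also solved in~\cite{ddf}.

This leaves \FUE{} under all three restrictions. Reject if the given heights make some edge point downward. Give each source a new pendant predecessor, and each sink a new pendant successor, at a height immediately below or above it in the order of all heights. These edges can be added to any upward planar drawing with the given heights. Every original vertex now has both incoming and outgoing edges, so prescribing the upward embedding is the same as prescribing the circular orders. Label the vertices by the ranks of their heights and run the algorithm of~\cite{strip}. A drawing found in this way gets the prescribed heights by a reparametrization of the $y$-axis, and Lemma~\ref{le:deform} completes the proof.\qed
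\end{proof}

\section{Conclusions and Open Problems}

We have shown that extending an upward planar drawing is NP-complete already for one path or one cycle. If the partial drawing has no edges and no two vertices at the same height, then the boundary of tractability lies between maximum degree two and maximum degree three. This settles both questions of~\cite{ddf}.

Two finer questions remain. First, we have not improved the running times in the tractable cases. Can the $O(n^4)$ bound of~\cite{ddf} for embedded paths and cycles be brought down to near-linear? Second, the trees of Theorem~\ref{th:trees} have many leaves. What is the complexity of \UPE{} and \FUE{} under (E) and (Y) when parameterized by the number of leaves of the tree?

\end{document}
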